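\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{definition}
\newtheorem{Exm}[Theo]{Example}
\newtheorem{Dfn}[Theo]{Definition}
\newtheorem{Rmk}[Theo]{Remark}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\tp}{\widetilde p}
\newcommand{\tq}{\widetilde q}
\newcommand{\Drad}{D_{\mathrm{rad}}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Dirichlet heat kernel estimates on annular domains of arbitrary thickness and aperture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U=(a,b)\times U_0\subseteq\mathbb R^n$ in polar coordinates, where $0\le a<b<\infty$ and $U_0\subseteq\Sph$ is any domain. We prove that the ground state transform of the Dirichlet heat kernel of $U$ has uniform two-sided Gaussian bounds if and only if the same is true of $U_0$ and $\lambda(U_0)(1-a/b)^3$ stays bounded. This replaces the four hypotheses of a theorem of Chao and Saloff-Coste by a necessary and sufficient condition. Beyond this threshold volume doubling degenerates, and we prove two-sided estimates of a different form, valid at all times and points, with constants depending only on the heat kernel constants of $U_0$. We also prove the conjecture of Chao and Saloff-Coste that small angles destroy volume doubling, and show that the scale $\varepsilon^3$ in their perturbation theorem for thin annuli is optimal.
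\end{abstract}

{\small {\it AMS 2020 subject classifications}: Primary 35K08, 35J05; Secondary 35P15, 60J60, 60J65}

\tableofcontents

\section{Introduction}
\subsection*{Setting and goals}

Let $\Omega$ be a relatively compact domain in a Riemannian manifold. Write $\lambda(\Omega)$ for its lowest Dirichlet eigenvalue, $\varphi_\Omega>0$ for the $L^2$-normalized eigenfunction, and $p^D_\Omega$ for the Dirichlet heat kernel. We equip $\Omega$ with its geodesic distance $d_\Omega$ and the probability measure $m_\Omega=\varphi_\Omega^2\,d\mathrm{vol}$. Open balls are denoted by $B_\Omega(x,\rho)$ and their measures by $V_\Omega(x,\rho)$. We say that $\Omega$ satisfies (HKE) if, for all $t>0$ and $x,y\in\Omega$,
\begin{equation}
\tp_\Omega(t,x,y):=\frac{e^{\lambda(\Omega)t}p^D_\Omega(t,x,y)}{\varphi_\Omega(x)\varphi_\Omega(y)}\asymp\frac{\exp(-c\,d_\Omega(x,y)^2/t)}{\sqrt{V_\Omega(x,\sqrt t)V_\Omega(y,\sqrt t)}}.\tag{HKE}
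\end{equation}
In two-sided estimates, constants such as $c$ may take one value in the upper bound and another in the lower bound.

An \emph{annular domain} is a set $U=(a,b)\times U_0\subseteq\mathbb R^n$, $n\ge2$, in polar coordinates, where $0\le a<b<\infty$ and the base $U_0\subseteq\Sph$ is a domain. Chao and Saloff-Coste \cite[Theorem 1.5]{CS} proved (HKE) with uniform constants under four hypotheses: $b/a\le2$, $U_0$ is inner uniform, $\diam(U_0)$ is bounded below, and $U$ is locally inner uniform up to scale $b-a$. In \cite[Remark 1.6]{CS} they ask which of these are needed. We have two goals:
\begin{enumerate}
\item to determine exactly which families of annular domains satisfy (HKE) uniformly;
\item to find uniform two-sided estimates for the families that fail (HKE) although their bases satisfy it.
\end{enumerate}

\subsection*{Motivation: planar sectors}

Take $U=(1-\varepsilon,1)\times(0,\alpha)\subseteq\mathbb R^2$ with $\varepsilon$ and $\alpha$ small. Separation of variables produces a radial potential close to $\pi^2/(\alpha r)^2$. It varies by about $\varepsilon/\alpha^2$ across an interval whose spectral gap is about $\varepsilon^{-2}$. One therefore expects $U$ to behave like a rectangle when $\varepsilon^3\lesssim\alpha^2$, and $\varphi_U$ to concentrate near the outer arc otherwise. For a general base, the corresponding parameter is
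\[
\Lambda(U):=\lambda(U_0)\,(1-a/b)^3 .
\]

\subsection*{Annular domains: a criterion for Gaussian estimates}

Volume doubling (VD) and the Poincar\'e inequality (PI) always refer to the measure $m_\Omega$; see Definition \ref{def}.

\begin{Theo}\label{A}
Fix $n\ge2$. A family of annular domains $U=(a,b)\times U_0\subseteq\mathbb R^n$ satisfies \textup{(HKE)} uniformly if and only if
\begin{enumerate}
\item[(a)] the bases $U_0$ satisfy \textup{(HKE)} uniformly, and
\item[(b)] $\Lambda(U)$ is bounded over the family.
\end{enumerate}
The same statement holds with \textup{(VD)} in place of \textup{(HKE)}.
\end{Theo}

Inner uniform bases satisfy (a) by the work of Lierl and Saloff-Coste \cite{LS}. For them the criterion is geometric.

\begin{Cor}\label{cor}
A family of annular domains in $\mathbb R^n$ with $(C_0,c_0)$-inner uniform bases satisfies \textup{(HKE)} uniformly if and only if
\[
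\diam(U_0)\gtrsim(1-a/b)^{3/2}.
\]
For every annular domain with such a base, the doubling constant satisfies $\log D(U)\asymp1+(1-a/b)^{3/2}/\diam(U_0)$, with constants depending only on $n,C_0,c_0$.
\end{Cor}

Thus the lower bound on $\diam(U_0)$, expected to be necessary in \cite[Remark 1.6(ii)]{CS}, is necessary only when $b/a$ stays away from $1$.

\subsection*{Annular domains: heat kernel estimates without volume doubling}

After a dilation, assume $b=1$. We abbreviate the subscript $U_0$ to $0$. Put
\[
\nu=\sqrt{\lambda(U_0)+(n-2)^2/4}.
\]
If $\nu^2(1-a)^3<1$, then $\Lambda(U)<1$ and Theorem \ref{A} applies. The next theorem covers all other cases. Let
\[
v(r,\rho)=m_U\{x\in U:r-\rho<|x|<r+\rho\}.
\]
This function depends only on $a$ and $\nu$. Define
\[
\ell=\nu^{-2/3},\qquad \kappa(r)=\frac{\nu\sqrt{1-r}}{r},\qquad T(r)=\frac{\sqrt{1-r+\ell}}{\nu},
\]
\[
\rho_t(r)=\sqrt t+\min\{t\kappa(r),\sqrt{\nu t}\}.
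\]
The diffusion with kernel $\tp_U$ drifts outward with speed about $\kappa(r)$. The radius $\rho_t(r)$ accounts for this drift, and $T(r)$ is the time scale for settling in the outer layer of width $\ell$. Finally, for $t>0$, $x=(r,\theta)$ and $y=(s,\eta)$, put $\delta=d_0(\theta,\eta)$ and
\[
\tau=t+\frac1\nu\log\Big(1+\frac{\nu t}{rs}\Big),\qquad
G=\frac{rs(\delta\wedge1)^2+a^2\delta^2}{t}+\min\Big\{\frac{\delta^2}{\tau},\nu\delta\Big\}.
\]

\begin{Theo}\label{B}
There is an absolute constant $K\ge1$ with the following property. Let $U=(a,1)\times U_0$, where $U_0$ satisfies \textup{(HKE)} and $\nu^2(1-a)^3\ge1$. Let $x=(r,\theta)$ and $y=(s,\eta)$ be points of $U$ with $r\le s$. If $0<t\le KT(r)$, then
\begin{equation}\label{B1}
\tp_U(t,x,y)\asymp\frac{\exp(-c_1(r-s)^2/t)}{\sqrt{v(r,c_2\rho_t(r))\,v(s,c_2\rho_t(s))}}\cdot\frac{\exp(-c_1G)}{V_0(\theta,\sqrt\tau)} .
\end{equation}
If $t\ge KT(r)$, then
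\begin{equation}\label{B2}
\tp_U(t,x,y)\asymp\frac{\exp(-c_1G)}{V_0(\theta,\sqrt\tau)} .
\end{equation}
All constants depend only on the constants in \textup{(HKE)} for $U_0$.
\end{Theo}

\begin{Rmk}
(i) If $\delta$ is bounded, as it is for inner uniform bases, then $G\asymp\delta^2/\tau$. The general form of $G$ is needed only for bases of large inner diameter.

(ii) Like $c_1$, the constant $c_2$ differs between the two bounds. Since $v$ is not uniformly doubling, the two sides of \eqref{B1} need not be within a bounded factor of each other, even when $x=y$. We do not determine optimal values of $c_1$ and $c_2$.
\end{Rmk}

\subsection*{Small angles and domain perturbations}

We also settle two questions left open in \cite{CS}.

\begin{Theo}\label{C}
Let $\Omega$ be a relatively compact domain in a Riemannian manifold of dimension $n\ge2$, and let $o\in\partial\Omega$. Suppose that, for some ball $B(o,\rho_0)$ carrying normal coordinates, a component $\Omega'$ of $\Omega\cap B(o,\rho_0)$ has $o$ in its closure and lies in the cone $(0,\infty)\times\Sigma$ over a domain $\Sigma\subseteq\Sph$. Then
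\[
\log_2D(\Omega)\ge2+\sqrt{4\lambda(\Sigma)+(n-2)^2}.
\]
\end{Theo}

For a planar or dihedral angle $\alpha$, or a circular cone of opening $\alpha<\pi$, this gives $D(\Omega)\ge2^{n+2\pi/\alpha}$. Curved sides are handled by letting $\Sigma$ shrink to the cross section of the tangent cone. This proves \cite[Conjecture 3.6]{CS}, which asserts that no family of domains with an angle tending to $0$ is uniformly doubling.

Next, write $A_{a,b}=(a,b)\times\Sph$, and let $A=A_{1,1+\varepsilon}$ and $B=A_{1-\beta,1+\varepsilon+\beta}$. For $\beta=\varepsilon^3$ and small $\varepsilon$, \cite[Theorem 1.3(d)]{CS} gives $\varphi_A\lesssim\varphi_\Omega\lesssim\varphi_B$ whenever $A\subseteq\Omega\subseteq B$. Whether a larger $\beta$ is allowed is left open in \cite[Remark 1.4]{CS}. Both inequalities fail at every larger scale.

\begin{Theo}\label{D}
Let $0<\beta\le\varepsilon\le1/2$, and suppose $\mu=\beta/\varepsilon^3$ is sufficiently large in terms of $n$. There is a domain $\Omega$ with $A\subseteq\Omega\subseteq B$ and
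\[
\inf_A\frac{\varphi_\Omega}{\varphi_A}\le C\mu^{-1/4},\qquad\sup_\Omega\frac{\varphi_\Omega}{\varphi_B}\ge c\,\mu^{(n-1)/8},
\]
where $c,C$ depend only on $n$.
\end{Theo}

\subsection*{Historical background}

Gaussian bounds were characterized through doubling and Poincar\'e inequalities by Grigor'yan \cite{G91}, Saloff-Coste \cite{SC} and Sturm \cite{St}. Gyrya and Saloff-Coste \cite{GS}, and then Lierl and Saloff-Coste \cite{LS}, applied this characterization to Doob transforms on inner uniform domains. The closest work to ours is \cite{CS}, which treats thin annular domains and shows that narrow planar sectors are not uniformly doubling. We take from it the reduction to a radial Schr\"odinger operator and the comparison of balls with product sets.

The scale $\nu^{-2/3}$ is the classical Airy scale of Bessel functions. Localization of eigenfunctions in narrow domains is studied in \cite{FS,OB}. The radial kernel with $a=0$ was sharply estimated in \cite{MSZ} for each fixed $\nu$. Two-sided estimates for fixed confining potentials on $\mathbb R^n$ appear in \cite{BK,CW}. Theorem \ref{B} requires uniformity in $\nu$ and $a$, which these works do not address.

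\subsection*{Proof strategy}

The measure $m_U$ is exactly the product of a radial measure and $m_0$. A Riccati equation shows that the radial measure is log-concave and determines its doubling constant. Theorem \ref{A} then follows by tensorization. An eigenvalue count on the sphere supplies the bound on the inner diameter of $U_0$ that is needed when $b/a$ is large.

For Theorem \ref{B} we use the skew product decomposition, as is classical for cones \cite{BS,Yor}. It expresses $\tp_U$ as a radial kernel multiplied by the mean of $\tp_0$ at a random time. We estimate that time by comparing the radial path with Bessel bridges. For the radial kernel, log-concavity takes over the role of doubling.

\subsection*{Organization of paper}

Sections \ref{ex}--\ref{prelim} contain examples, notation and standard facts. Theorem \ref{A} is proved in Sections \ref{rad}--\ref{vdpi}, Theorem \ref{B} in Sections \ref{bridges}--\ref{radker}, and Theorem \ref{D} in Section \ref{pert}. The Appendix proves Theorem \ref{C}.

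\subsection{Examples}\label{ex}

\begin{Exm}
The planar domains $(a,b)\times(0,\alpha)$ satisfy (HKE) uniformly exactly when $(1-a/b)^3\lesssim\alpha^2$. For the full sector $(0,1)\times(0,\alpha)$ with $\alpha$ small, Theorem \ref{B} applies with $\nu=\pi/\alpha$ and absolute constants. It gives $\tp_U\asymp1$ everywhere once $t\ge C\alpha$. By \eqref{tail} below, it also gives $\tp_U(c\alpha,x,x)\gtrsim e^{c/\alpha}$ near the vertex. So equilibrium is reached at time of order $\alpha$, long before $\diam(U)^2$.
\end{Exm}

\begin{Exm}
Let $U_0\subseteq\mathbb S^2$ be the band of latitudes $|\psi|<\alpha\le1$. These bands are not uniformly inner uniform, and $\lambda(U_0)\asymp\alpha^{-2}$. The even function $Y=\varphi_0\sqrt{\cos\psi}$ solves $Y''=-(\lambda(U_0)+\frac14+\frac14\sec^2\psi)Y$. It is thus concave with $|Y'|\lesssim Y(0)/\alpha$, so $\varphi_0\asymp\alpha^{-3/2}(\alpha-|\psi|)$. Hence $(U_0,d_0,m_0)$ is uniformly comparable to the product of a circle and an interval with its ground state measure, and it satisfies (HKE) uniformly. The domains $(a,b)\times U_0$ satisfy (HKE) uniformly exactly when $(1-a/b)^3\lesssim\alpha^2$, and Theorem \ref{B} covers the rest. Bases of this kind were proposed in \cite[Remark 1.6(iii)]{CS}.
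\end{Exm}

\subsection{Notation}

The letters $c,C$ denote positive constants that may change at each occurrence. We write $\wedge$ and $\vee$ for minimum and maximum, and $\nabla_0$ for the spherical gradient. The diameter of $(U_0,d_0)$ is $L_0$. Brownian motion has generator $\Delta$, so each coordinate has variance $2t$. Inner uniformity is defined as in \cite{CS}; it enters only through results quoted in the proof of Corollary \ref{cor}.

\subsection{Preliminaries}\label{prelim}

Let $\mathcal F_\Omega=\{f\in W^{1,2}_{\rm loc}(\Omega):f,|\nabla f|\in L^2(m_\Omega)\}$. Multiplication by $\varphi_\Omega$ maps $\mathcal F_\Omega$ onto $W^{1,2}_0(\Omega)$, and
\begin{equation}\label{gs}
\int|\nabla(f\varphi_\Omega)|^2\,d\mathrm{vol}=\int|\nabla f|^2dm_\Omega+\lambda(\Omega)\int f^2dm_\Omega .
\end{equation}
Indeed, \eqref{gs} holds on $C_c^\infty(\Omega)$, whose closure in $\mathcal F_\Omega$ is therefore $\varphi_\Omega^{-1}W^{1,2}_0(\Omega)$. This closure contains $1$, so there are compactly supported cutoffs $0\le\chi_j\le1$ converging to $1$ in $\mathcal F_\Omega$. Multiplying truncations of $f\in\mathcal F_\Omega$ by $\chi_j$ shows that the closure is all of $\mathcal F_\Omega$.

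\begin{Dfn}\label{def}
$\Omega$ satisfies (VD) if $D(\Omega):=\sup_{x,\rho}V_\Omega(x,2\rho)/V_\Omega(x,\rho)<\infty$. It satisfies (PI) with constant $P\ge1$ if, for all $x\in\Omega$, $\rho>0$ and $f\in\mathcal F_\Omega$,
\[
\inf_{\alpha\in\mathbb R}\int_{B_\Omega(x,\rho)}|f-\alpha|^2dm_\Omega\le P\rho^2\int_{B_\Omega(x,P\rho)}|\nabla f|^2dm_\Omega .
\]
\end{Dfn}

A doubling space of finite measure is bounded. So under (VD) the completion of $(\Omega,d_\Omega)$ is compact.

\begin{Prop}\label{equiv}
\textup{(HKE)} holds if and only if \textup{(VD)} and \textup{(PI)} hold. The constants on each side depend only on those on the other.
\end{Prop}

\begin{proof}
Under (VD), the form $\int|\nabla f|^2dm_\Omega$ with domain $\mathcal F_\Omega$ is a strongly local regular Dirichlet form on the completion. Its intrinsic distance is $d_\Omega$ and its heat kernel is $\tp_\Omega$. In this situation (PI) and (HKE) are quantitatively equivalent by \cite{St}; see also \cite[Chapter 2]{GS}.

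It remains to check that (HKE) implies (VD). Integrating the lower bound at time $\rho^2$ over $B_\Omega(x,4\rho)$ gives $V_\Omega(x,4\rho)^2\le CV_\Omega(x,\rho)V_\Omega(x,8\rho)$. For $g(\rho)=V_\Omega(x,2\rho)/V_\Omega(x,\rho)\ge1$, this reads $g(\rho)g(2\rho)\le Cg(4\rho)$. Using it at $\rho/2$ and at $\rho$ gives $g(\rho)^2\le C^2g(4\rho)$. For fixed $x\in\Omega$ the function $g$ is bounded, so $g\le C^2$.
\end{proof}

\section{Proof of main results}

\subsection{The radial part of the eigenfunction}\label{rad}

Through Section \ref{radker} we take $b=1$ and put $\varepsilon=1-a$ and $k=\nu^2-1/4$. Separation of variables, as in \cite[Lemma 2.2]{CS}, gives $\varphi_U(r,\theta)=r^{-(n-1)/2}u(r)\varphi_0(\theta)$, where
\[
u''=Wu,\qquad W(r)=\frac{k}{r^2}-\lambda(U),\qquad u(a)=u(1)=0,\qquad u>0 .
\]
When $a=0$, $u$ is a multiple of $\sqrt r\,J_\nu(\sqrt{\lambda(U)}\,r)$. We have
\[
m_U=m\otimes m_0,\qquad dm=u^2dr,\qquad v(r,\rho)=m((r-\rho,r+\rho)).
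\]
Either $U_0=\mathbb S^1$ and $\nu=0$, or $\nu\ge1/2$ and $k\ge0$. Put $w=u'/u$, so that $w'=W-w^2$. Note that $\kappa$ is nonincreasing.

\begin{Lemma}\label{riccati}
\begin{enumerate}
\item[(i)] $w$ is nonincreasing.
\item[(ii)] If $a<r<z<1$, then $-\dfrac1{1-z}\le w(z)\le2\kappa(r)+\dfrac1{z-r}$.
\item[(iii)] If $\nu^2\varepsilon^3\ge1$, then $w(r)\ge\kappa(r)/2$ for $a<r\le1-100\ell$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) If $\nu=0$, then $W<0$ and $u$ is concave. Otherwise $W$ is nonincreasing. The function $u^2w'=Wu^2-(u')^2$ then has derivative $W'u^2\le0$ and a nonpositive limit at $a$.

(ii) At a maximum point of $u$ we have $W\le0$, and $W$ remains nonpositive to its right. So if $w(z)<0$, then $u$ is concave on $[z,1]$ and $0\le u(z)+u'(z)(1-z)$. This is the lower bound.

If $k\ge0$, then $\lambda(U)\ge k$, so $W\le2\kappa^2$. This also holds when $\nu=0$. Suppose that $g=w-2\kappa(r)$ is positive at $z$. By (i) it is positive on $[r,z]$, where $g'\le4\kappa(r)^2-w^2\le-g^2$. Hence $1/g(z)\ge z-r$.

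(iii) Here $\ell\le\varepsilon$ and $k\ge\frac34\nu^2$. Comparison with the interval $(1-\ell/2,1)$ gives
\[
\lambda(U)\le4\pi^2\ell^{-2}+k(1+3\ell)\le k+43\ell^{-2}.
\]
On $(a,1-100\ell]$ we have $\kappa^2\ge100\ell^{-2}$, so $W\ge\frac34\kappa^2-43\ell^{-2}\ge\kappa^2/4$. There $u$ is convex and hence increasing. By (i), $w^2\ge W$.
\end{proof}

\begin{Lemma}\label{radvd}
Let $h=\nu\varepsilon^{3/2}$ and $\Drad=\sup v(r,2\rho)/v(r,\rho)$, the supremum being over $r\in(a,1)$ and $\rho>0$. Then $\Drad\le e^{C(1+h)}$ with $C$ absolute, and $\Drad\ge e^{h/8}$ if $h\ge8000$. For every interval $I\subseteq(a,1)$,
\begin{equation}\label{radpi}
\inf_\alpha\int_I|f-\alpha|^2dm\le|I|^2\int_I(f')^2dm .
\end{equation}
\end{Lemma}

\begin{proof}
Apply Lemma \ref{riccati}(ii) with $r=(a+z)/2$. Since $z-a\le\varepsilon z$, we get $|w(z)|\le h'/\min\{z-a,1-z\}$, where $h'=4h+2$. Let $I$ and $J$ be concentric balls of $(a,1)$ with radii $\rho$ and $2\rho$, so that $|J|\le2|I|$. Let $z_0$ be the midpoint of $I$. On the middle half of $I$ we have $|w|\le4h'/|I|$, and so $u\ge e^{-h'}u(z_0)$ there. By log-concavity, $u\le e^{8h'}u(z_0)$ on $J$. Thus $m(J)\le4e^{18h'}m(I)$.

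If $h\ge8000$, then $\varepsilon\ge400\ell$, and Lemma \ref{riccati}(iii) gives $w\ge\nu\sqrt\varepsilon/4$ on $(a,a+\varepsilon/2)$. Translation by $\varepsilon/4$ yields $v(a,\varepsilon/2)\ge e^{h/8}v(a,\varepsilon/4)$. The lower bound follows by continuity of $v$.

For \eqref{radpi}, let $z_*$ maximize $u$ on $\overline I$. Between $z$ and $z_*$ we have $u\ge u(z)$. Hence $|f(z)-f(z_*)|^2u(z)^2\le|I|\int_I(f')^2dm$. Now integrate in $z$.
\end{proof}

\subsection{Volume doubling and Poincar\'e inequalities}\label{vdpi}

For $x=(r,\theta)\in U$, define
\[
Q(x,\rho)=\{(s,\eta)\in U:|s-r|<\rho,\ d_0(\theta,\eta)<\rho/r\},\qquad M=\min\{1/a,\,2+2L_0\}.
\]
Then $m_U(Q(x,\rho))=v(r,\rho)V_0(\theta,\rho/r)$.

\begin{Lemma}\label{boxes}
For all $\rho>0$, we have $Q(x,\rho/2)\subseteq B_U(x,\rho)\subseteq Q(x,M\rho)$. If $\rho\le r/2$, then also $B_U(x,\rho)\subseteq Q(x,2\rho)$.
\end{Lemma}

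\begin{proof}
Let $y=(s,\eta)$ and $\delta=d_0(\theta,\eta)$. A path from $x$ to $y$ either stays at radii at least $r/2$ or has length at least $r/2$. Therefore
\[
\max\{|r-s|,\ a\delta,\ \tfrac r2(\delta\wedge1)\}\le d_U(x,y)\le|r-s|+r\delta .
\]
The inclusions follow, because $r\le1$ and $\delta\le(1+L_0)(\delta\wedge1)$.
\end{proof}

\begin{Lemma}\label{diam}
If $V_0(\theta,2)\le D\,V_0(\theta,1)$ for all $\theta\in U_0$, then $M$ is bounded in terms of $n$, $D$ and an upper bound on $\Lambda(U)$.
\end{Lemma}

\begin{proof}
If $a\ge1/2$, then $M\le2$. Otherwise $\lambda(U_0)\le8\Lambda(U)$. Suppose $L_0>4j$ for an integer $j$. By connectedness there are points $\theta_0,\dots,\theta_j$ with $d_0(\theta_0,\theta_i)=4i$. The functions $f_i=(2-d_0(\theta_i,\cdot))_+$ are nonzero on disjoint sets, and $\int|\nabla_0f_i|^2dm_0\le D\int f_i^2dm_0$. By \eqref{gs}, the functions $f_i\varphi_0\in W^{1,2}(\Sph)$ have Rayleigh quotients at most $D+8\Lambda(U)$. So the sphere has at least $j+1$ eigenvalues not exceeding this number. This bounds $j$, and hence $L_0$.
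\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{equiv} we may work with (VD) and (PI). Note that $\Lambda(U)\le h^2\le\Lambda(U)+n^2$.

\emph{Part I: sufficiency.} Suppose $D(U_0)$ and $\Lambda(U)$ are bounded. Then so are $\Drad$ and $M$, by Lemmas \ref{radvd} and \ref{diam}. Lemma \ref{boxes} gives
\begin{equation}\label{Dupper}
D(U)\le\big(\Drad\,D(U_0)\big)^{\lceil\log_2(4M)\rceil}.
\end{equation}

Suppose also that $U_0$ satisfies (PI) with constant $P$. Given $B_U(x,\rho)$, put $R=M\rho$ and write $Q(x,R)=I\times B$. Put $B^*=B_0(\theta,PR/r)$ and $R'=\min\{R/r,2L_0\}$, so that $B=B_0(\theta,R')$. For $f\in\mathcal F_U$, let $g(\eta)$ be the $m$-mean of $f(\cdot,\eta)$ over $I$. By \eqref{radpi},
\[
\int_{I\times B}|f-g|^2dm_U\le4R^2\int_{I\times B}|\nabla f|^2dm_U .
\]
By (PI) on $U_0$ and Jensen's inequality,
\[
\inf_\alpha\int_{I\times B}|g-\alpha|^2dm_U\le P(R')^2\int_{I\times B^*}|\nabla_0f|^2dm_U .
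\]
At radius $s\in I$ we have $|\nabla_0f|\le s|\nabla f|$. Also $s\le r+R$ and $as\le r$, which give $sR'\le MR$. Since $B_U(x,\rho)\subseteq I\times B$ and $I\times B^*\subseteq B_U(x,2PR)$, the two displays prove (PI) for $U$.

\emph{Part II: necessity, volume doubling.} Suppose $D(U)$ is bounded. The $\rho$-neighborhood of $S=\{r\}\times U_0$ in $(U,d_U)$ has measure $v(r,\rho)$. Take a maximal $2\rho$-separated set $\{x_i\}\subseteq S$. The balls $B_U(x_i,\rho)$ are disjoint, and the balls $B_U(x_i,4\rho)$ cover the $2\rho$-neighborhood of $S$. Hence
\begin{equation}\label{Dlower}
\Drad\le D(U)^2 .
\end{equation}
By Lemma \ref{radvd}, $h$ is bounded, and therefore so is $\Lambda(U)$.

Fix $r\in(a,1)$ with $r\ge3/4$, and let $x=(r,\theta)$. For $\sigma\le1$, Lemma \ref{boxes} gives
\[
\frac{V_0(\theta,2\sigma)}{V_0(\theta,\sigma)}\le\frac{m_U(Q(x,2\sigma r))}{m_U(Q(x,\sigma r))}\le\frac{V_U(x,4\sigma r)}{V_U(x,\sigma r/2)}\le D(U)^3 .
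\]
So $M$ is bounded, by Lemma \ref{diam}. The same computation with $\sigma r/M$ in place of $\sigma r/2$ applies to all $\sigma>0$ and bounds $D(U_0)$.

\emph{Part III: necessity, Poincar\'e inequality.} Suppose in addition that $U$ satisfies (PI) with constant $P$. The circle $\mathbb S^1$ satisfies (PI), so we may assume $\nu\ge1/2$. With $r$ as above, we claim that
\begin{equation}\label{invsq}
\int_{|s-r|<\rho}s^{-2}dm(s)\le C\,v(r,\rho)\qquad\text{for all }\rho>0 .
\end{equation}
This is clear unless $a<1/4$ and $\rho>1/2$. In that case $v(r,\rho)\ge1/\Drad$, while Hardy's inequality and comparison with $(1/2,1)$ give
\[
\nu^2\int s^{-2}dm\le\int\big((u')^2+ks^{-2}u^2\big)ds=\lambda(U)\le4\pi^2+4\nu^2 .
\]
This proves \eqref{invsq}. In particular, each $g\in\mathcal F_0$ defines a function $f(s,\eta)=g(\eta)$ in $\mathcal F_U$. Apply (PI) to $f$ on $B_U(x,2\sigma r)$. By Lemma \ref{boxes} and \eqref{invsq},
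\[
v(r,\sigma r)\inf_\alpha\int_{B_0(\theta,\sigma)}|g-\alpha|^2dm_0\le C\sigma^2v(r,2MP\sigma r)\int_{B_0(\theta,2MP\sigma)}|\nabla_0g|^2dm_0 .
\]
Since $\Drad$ is bounded, this is (PI) for $U_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The bases satisfy (VD) and (PI) uniformly by \cite{LS}; see \cite[Theorems 2.14 and 2.18]{CS}. They also satisfy $L_0\lesssim\diam(U_0)$ and $\lambda(U_0)\lesssim\diam(U_0)^{-2}$ by \cite[Lemma 2.26 and Remark 1.8]{CS}. Comparison with a spherical cap then gives $1+\lambda(U_0)\asymp\diam(U_0)^{-2}$, so that $1+h\asymp1+\varepsilon^{3/2}/\diam(U_0)$. The first assertion follows from Theorem \ref{A}. The second follows from Lemma \ref{radvd}, \eqref{Dupper} and \eqref{Dlower}, because $M\lesssim1$ and $D(U)\ge2^n$.
\end{proof}

\subsection{Comparison of weighted Brownian bridges}\label{bridges}

In Sections \ref{bridges}--\ref{radker} we assume $\nu^2\varepsilon^3\ge1$. In particular $\nu\ge1$. Constants are absolute unless stated otherwise.

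Fix $t>0$. Let $J$ be an open interval, $F\ge0$ a continuous function on $J$, and $r,s\in J$. Weight the law of the Brownian bridge $\omega$ from $r$ to $s$ on $[0,t]$ by
\[
\exp\Big(-\int_0^tF(\omega)\Big)\,\mathbf 1\{\omega\text{ stays in }J\}.
\]
Let $\PP^{F,J}_{r,s}$ be the resulting normalized law. We write $\preceq$ for stochastic domination in the pointwise order on paths. The following is a standard use of the Holley--Preston inequality.

\begin{Lemma}\label{mono}
Let $J_i=(a_i,b_i)$ for $i=1,2$. Suppose that $a_1\le a_2$, $b_1\le b_2$, $r_1\le r_2$, $s_1\le s_2$, and that $F_1-F_2$ is nondecreasing on $J_1\cap J_2$. Then $\PP^{F_1,J_1}_{r_1,s_1}\preceq\PP^{F_2,J_2}_{r_2,s_2}$.
\end{Lemma}

\begin{proof}
By \cite{Pr}, two probability densities on $\mathbb R^{j-1}$ with $f_1(x\wedge y)f_2(x\vee y)\ge f_1(x)f_2(y)$ for all $x,y$ satisfy $f_1\preceq f_2$. Discretize time with step $t/j$. The resulting densities are products of Gaussian factors in consecutive coordinates and one-site factors $e^{-tF_i/j}\mathbf 1_{J_i}$. Each pair of corresponding factors satisfies the required inequality: the Gaussian ones by convexity of the square, and the one-site ones by hypothesis. As $j\to\infty$, the discrete weights converge boundedly and almost surely, since a bridge almost surely does not touch an endpoint of $J_i$ without crossing it. Stochastic domination passes to weak limits.
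\end{proof}

Let $\beta^N$ be an $N$-dimensional Brownian bridge from $0$ to $0$ on $[0,t]$. We use three classical facts.
\begin{enumerate}
\item[(F1)] For an integer $N\ge3$ and $F(z)=(N-1)(N-3)/(4z^2)$, the measure $\PP^{F,(0,\infty)}_{r,s}$ is the law of the Bessel bridge $|\gamma+\beta^N|$. Here $\gamma$ is an independent random affine path with $|\gamma(0)|=r$ and $|\gamma(t)|=s$.
\item[(F2)] $\beta^1$ hits the affine function with endpoint values $z_1,z_2>0$ with probability $e^{-z_1z_2/t}$.
\item[(F3)] $\PP(\sup|\beta^1|<z)\ge e^{-Ct/z^2}$ for all $z>0$. Applying this to each coordinate gives $\PP(\sup|\beta^N|<z)\ge e^{-CN^2t/z^2}$.
\end{enumerate}

Now let $r,s\in(a,1)$, let $\omega$ have law $\PP^{k/z^2,(a,1)}_{r,s}$, and define
\[
H=H(\omega)=\int_0^t\omega^{-2}.
\]
Clearly $t\le H\le t/a^2$. The next lemma shows that $H$ is of order $\tau$ and controls its tails.

\begin{Lemma}\label{clock}
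\begin{enumerate}
\item[(i)] $\EE(\tau/H)^p\le C_p$ for every $p\ge1$.
\item[(ii)] $\PP(H>4t/(rs))\le6e^{-rs/(12t)}$.
\item[(iii)] $\EE\exp(\frac34\nu^2H)\le\exp(C_*\nu^2\tau)$ for an absolute constant $C_*$.
\item[(iv)] For $z>a$, $\PP\big(H\ge t/(12z^2)\big)\ge\exp\big(-C(r^2+s^2)/t-C\nu^2t/z^2\big)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\xi$ be the affine path from $r$ to $s$, and put $\zeta=\nu t/(rs)$ and $N=\lceil2\nu+2\rceil\le5\nu$. We apply Lemma \ref{mono} twice. From below, compare $\omega$ with $F=0$ on $(-\infty,1)$. From above, compare it with $F(z)=(N-1)(N-3)/(4(z-a)^2)$ on $(a,\infty)$. By (F1), used in dimensions $3$ and $N$,
\begin{equation}\label{sandwich}
\xi-|\beta^3|\ \preceq\ \omega\ \preceq\ a+|\gamma+\beta^N|\ \le\ \xi+|\beta^N|,
\end{equation}
where $|\gamma(0)|=r-a$ and $|\gamma(t)|=s-a$.

(i) Put $Y=\xi+|\beta^N|$, $g(t')=\xi(t')^2+\nu t'(t-t')/t$ and $S=\int_0^t1/g$. Then $\|Y(t')^2\|_{L^p}\le C_p\,g(t')$. The Cauchy--Schwarz inequality gives $S^2\le H(Y)\int_0^tY^2/g^2$. By \eqref{sandwich} and Minkowski's inequality, $\|1/H\|_{L^p}\le C_p/S$. The substitution $t'=trz/(s+rz)$ gives
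\[
S=\frac t{rs}\int_0^\infty\frac{dz}{(1+z)^2+\zeta z}\ge\frac t{rs}\int_0^1\frac{dz}{4+\zeta z}\ge\frac{\log(1+\zeta)}{4\nu}.
\]
Together with $H\ge t$, this proves (i).

(ii) If $|\beta^3|\le\xi/2$ throughout, then $H(\xi-|\beta^3|)\le4\int_0^t\xi^{-2}=4t/(rs)$. Otherwise some coordinate of $\beta^3$ hits $\pm\xi/(2\sqrt3)$. Apply (F2) and \eqref{sandwich}.

(iii) Let $\omega^*$ have law $\PP^{k/z^2,(0,\infty)}_{r/2,s/2}$. By Lemma \ref{mono}, $\omega$ dominates $\omega^*$ conditioned on $\{\sup\omega^*<1\}$. As in \eqref{sandwich}, $\omega^*\preceq\frac12+|\beta^N|$, so by (F3) this event has probability at least $e^{-C\nu^2t}$.

The heat kernel of $-\partial_z^2+(\alpha^2-\frac14)/z^2$ on $(0,\infty)$ is $\frac{\sqrt{rs}}{2t}e^{-(r^2+s^2)/(4t)}I_\alpha(\frac{rs}{2t})$, where $I_\alpha$ is the modified Bessel function. The Feynman--Kac formula therefore gives (compare \cite{Yor})
\[
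\EE e^{\frac34\nu^2H}\le e^{C\nu^2t}\,\EE e^{\frac34\nu^2H(\omega^*)}=e^{C\nu^2t}\,\frac{I_{\nu/2}(z_0)}{I_\nu(z_0)},\qquad z_0=\frac{rs}{8t}.
\]
The value $I_\alpha=I_\alpha(z_0)$ decreases in $\alpha\ge0$ and satisfies $I_\alpha=I_{\alpha+2}+2(\alpha+1)I_{\alpha+1}/z_0$. Hence $I_\alpha\le(1+2(\alpha+1)/z_0)I_{\alpha+1}$. Iterating $\lceil\nu/2\rceil\le\nu$ times bounds the ratio above by $(1+3\nu/z_0)^\nu\le(1+\zeta)^{24\nu}$.

(iv) Condition on $\gamma$. Let $\psi$ equal $\gamma$ on $[t/3,2t/3]$, vanish at $0$ and $t$, and be affine on the two outer thirds. Then $\int_0^t|\psi'|^2\le C(r^2+s^2)/t$. The Cameron--Martin formula and symmetry give
\[
\PP(\sup|\psi+\beta^N|<z)\ge e^{-\frac14\int|\psi'|^2}\,\PP(\sup|\beta^N|<z).
\]
On the event on the left, $a+|\gamma+\beta^N|\le2z$ on the middle third. Now use \eqref{sandwich} and (F3).
\end{proof}

\subsection{The angular factor}

Let $q(t,r,s)$ be the Dirichlet heat kernel of $-\partial_r^2+k/r^2$ on $(a,1)$, and put $\tq(t,r,s)=e^{\lambda(U)t}q(t,r,s)/(u(r)u(s))$. Expand $p_U^D$ in the Dirichlet eigenfunctions of $U_0$. The eigenvalue $\lambda_j$ of $U_0$ contributes the radial kernel with $k$ replaced by $k+\lambda_j-\lambda(U_0)$. By the Feynman--Kac formula, that kernel equals $q(t,r,s)\,\EE e^{-(\lambda_j-\lambda(U_0))H}$. Since $H\ge t$, we may sum under the expectation. This gives
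\begin{equation}\label{skew}
\tp_U(t,x,y)=\tq(t,r,s)\;\EE\,\tp_0(H,\theta,\eta).
\end{equation}

\begin{Prop}\label{angular}
Suppose $U_0$ satisfies \textup{(HKE)}. Put $G^*=G$ if $G<\nu$, and $G^*=G+(r-s)^2/t$ otherwise. Then
\[
\frac{c\,e^{-CG^*}}{V_0(\theta,\sqrt\tau)}\le\EE\,\tp_0(H,\theta,\eta)\le\frac{C\,e^{-cG}}{V_0(\theta,\sqrt\tau)},
\]
with constants depending only on those in \textup{(HKE)} for $U_0$.
\end{Prop}

\begin{proof}
By (HKE) and (VD), there is $p\ge1$ such that, for all $\sigma,\sigma'>0$,
\begin{equation}\label{base}
\tp_0(\sigma,\theta,\eta)\asymp\frac{e^{-c\delta^2/\sigma}}{V_0(\theta,\sqrt\sigma)},\qquad\frac{V_0(\theta,\sqrt{\sigma'})}{V_0(\theta,\sqrt\sigma)}\le C\Big(1+\frac{\sigma'}\sigma\Big)^p .
\end{equation}
Lemma \ref{clock}(iii), with Jensen's and Markov's inequalities, gives
\begin{equation}\label{chernoff}
\EE H\le2C_*\tau,\qquad\PP(H>\sigma)\le e^{-\nu^2\sigma/2}\quad\text{for }\sigma\ge4C_*\tau .
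\end{equation}

\emph{Upper bound.} By \eqref{base}, Lemma \ref{clock}(i) and the Cauchy--Schwarz inequality, it suffices to show that $X:=\EE e^{-c\delta^2/H}$ is at most $Ce^{-c'G}$. We have three bounds:
\[
X\le e^{-ca^2\delta^2/t},\qquad X\le e^{-c\,rs\delta^2/(4t)}+6e^{-rs/(12t)},\qquad X\le e^{-c\delta^2/\sigma}+e^{-\nu\delta/2},
\]
where $\sigma=4C_*\tau+\delta/\nu$. They follow from $H\le t/a^2$, from Lemma \ref{clock}(ii), and from \eqref{chernoff}, respectively. Each controls one of the three summands of $G$, and the largest summand is at least $G/3$.

\emph{Lower bound.} The inequality $\log(1+\zeta)\ge\zeta/(1+\zeta)$ gives
\begin{equation}\label{invtau}
1/\tau\le\nu+rs/t .
\end{equation}
Suppose first that $\delta\le\max\{1,\nu\tau\}$. Then $\delta^2/\tau\le G$. This is immediate if $\delta\le\nu\tau$, and it follows from \eqref{invtau} if $\nu\tau<\delta\le1$. By Lemma \ref{clock}(i) and \eqref{chernoff}, $\PP(\tau/C\le H\le C\tau)\ge1/2$ for a suitable $C$. The bound follows from \eqref{base}.

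Now suppose $\delta>\max\{1,\nu\tau\}$. Then $G\ge\nu\delta>\nu$, so
\[
G^*\ge\nu\delta+\frac{a^2\delta^2}t+\frac{r^2+s^2}{2t}.
\]
Apply Lemma \ref{clock}(iv) with $z^2=a^2+\nu t/\delta$. It shows that $\delta^2/H\le12G^*$ with probability at least $e^{-C_1G^*}$. Since $G^*\ge\max\{1,\nu^2\tau\}$, \eqref{chernoff} gives $\PP(H>C_2G^*)\le\frac12e^{-C_1G^*}$ for $C_2$ large. By \eqref{invtau}, $1/\tau\le G^*$. So with probability at least $\frac12e^{-C_1G^*}$ we have both $\delta^2/H\le12G^*$ and $H/\tau\le C_2(G^*)^2$. Again \eqref{base} gives the bound.
\end{proof}

\subsection{The radial heat kernel}\label{radker}

The kernel $\tq$ is the transition density, with respect to $m$, of the conservative diffusion $(X_t)$ on $(a,1)$ with generator $\mathcal L=\partial_z^2+2w\,\partial_z$. Denote its semigroup by $P_t$.

\begin{Prop}\label{radial}
There are absolute constants $K\ge1$ and $c,C>0$ such that the following hold for $a<r\le s<1$.
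\begin{enumerate}
\item[(a)] For all $t>0$, $\ \tq(t,r,s)\ge\dfrac{e^{-(r-s)^2/(4t)}}{4\sqrt{v(r,C\rho_t(r))\,v(s,C\rho_t(s))}}$.
\item[(b)] For $t\ge KT(r)$, $\ |\tq(t,r,s)-1|\le\frac12e^{-ct/\ell^2}$.
\item[(c)] For $t\le KT(r)$, $\ \tq(t,r,s)\le\dfrac{C\,e^{-(r-s)^2/(20t)}}{\sqrt{v(r,c\rho_t(r))\,v(s,c\rho_t(s))}}$.
\end{enumerate}
\end{Prop}

We first prove two consequences of convexity. The upper bound below combines Wang's Harnack inequality with Davies' exponential weights \cite{Da}; see \cite{Ta} for a closely related argument.

\begin{Lemma}\label{convex}
Let $Z_t(r)=\int e^{-4(z-r)^2/t}dm(z)$. For all $t>0$ and $r,s\in(a,1)$,
\[
\sqrt{\tq(t,r,r)\,\tq(t,s,s)}\;e^{-(r-s)^2/(4t)}\le\tq(t,r,s)\le\frac{e^{-(r-s)^2/(10t)}}{\sqrt{Z_t(r)Z_t(s)}} .
\]
\end{Lemma}

\begin{proof}
\emph{Lower bound.} Let $F\ge0$ be finite and convex on $\mathbb R$. Let $\Pi(r,s)$ be the mean of $\exp(-\int_0^tF(\omega))$ under the Brownian bridge from $r$ to $s$. For $r<s$, put $\psi(t')=(s-r)(1-t'/t)$. Then
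\[
\frac{\Pi(s,z)}{\Pi(r,z)}=\EE^{F,\mathbb R}_{r,z}\exp\Big(-\int_0^t\big[F(\omega+\psi)-F(\omega)\big]\Big).
\]
By convexity, the functional on the right is nonincreasing in $\omega$. By Lemma \ref{mono}, the ratio is nonincreasing in $z$. Comparing $z=r$ with $z=s$ gives $\Pi(r,r)\Pi(s,s)\le\Pi(r,s)^2$. Now let $F$ increase to the convex function equal to $k/z^2$ on $[a,1]$ and to $+\infty$ elsewhere. Then $\Pi(r,s)$ tends to $\sqrt{4\pi t}\,e^{(r-s)^2/(4t)}q(t,r,s)$, and the lower bound follows.

\emph{Upper bound.} Since $u^2$ is log-concave, $([a,1],m)$ is an $\mathrm{RCD}(0,\infty)$ space. By the density argument of Section \ref{prelim}, its heat semigroup is $P_t$. Wang's inequality (\cite{Wa}, \cite[Theorem 3.1]{Li}) states that, for $f\ge0$ and $p>1$,
\[
(P_tf(r))^p\le P_t(f^p)(z)\exp\Big(\frac{p(r-z)^2}{4(p-1)t}\Big).
\]
With $p=4/3$ and $g_t=P_t(f^{4/3})$, this reads $(P_tf(r))^2e^{-3(r-z)^2/(2t)}\le g_t(z)^{3/2}$. Let $\alpha\in\mathbb R$, and assume for the moment that $f$ is bounded and bounded away from $0$. Then
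\[
\frac d{dt}\int g_t^{3/2}e^{2\alpha z}dm=-\frac32\int\Big(\frac{(g_t')^2}{2\sqrt{g_t}}+2\alpha\sqrt{g_t}\,g_t'\Big)e^{2\alpha z}dm\le3\alpha^2\int g_t^{3/2}e^{2\alpha z}dm .
\]
Combine these two inequalities with $2\alpha(z-r)\ge-2\alpha^2t-(z-r)^2/(2t)$. We obtain
\[
(P_tf(r))^2Z_{2t}(r)\le e^{5\alpha^2t}\int f^2e^{2\alpha(z-r)}dm,
\]
which extends to all $f\ge0$ by approximation. By duality,
\[
\int\tq(t,r,z)^2e^{-2\alpha(z-r)}dm(z)\le e^{5\alpha^2t}/Z_{2t}(r).
\]
Use this at $r$ with $\alpha$ and at $s$ with $-\alpha$. The semigroup property and the Cauchy--Schwarz inequality give $\tq(2t,r,s)\le e^{5\alpha^2t-\alpha(r-s)}/\sqrt{Z_{2t}(r)Z_{2t}(s)}$. Take $\alpha=(r-s)/(10t)$.
\end{proof}

We also need to know that $m$ is concentrated near $1$. If $\sigma\ge200\ell$, Lemma \ref{riccati}(iii) gives $w\ge\nu\sqrt\sigma/3$ on $(a,1-\sigma/2)$. Translation by $\sigma/2$ then shows that
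\begin{equation}\label{tail}
m(\{z<1-\sigma\})\le\exp\big(-\tfrac13(\sigma/\ell)^{3/2}\big)\qquad\text{for }\sigma\ge200\ell .
\end{equation}
In particular $m(\{z\ge1-200\ell\})\ge1/2$, and so
\begin{equation}\label{Zcrude}
Z_t(r)\ge\tfrac12\exp\big(-400^2(1-r+\ell)^2/t\big).
\end{equation}

\begin{Lemma}\label{FK}
If $f\ge0$ has finite energy and $m(\{f>0\})\le p\le1/2$, then
\[
\int(f')^2dm\ge c\,\ell^{-2}\big(\log(1/p)\big)^{2/3}\int f^2dm .
\]
Consequently, $\mathcal L$ has spectral gap at least $c\,\ell^{-2}$.
\end{Lemma}

\begin{proof}
Let $\Phi$ be the distribution function of $m$, and let $\mathcal I=u^2\circ\Phi^{-1}$. Since $\mathcal I'=2w\circ\Phi^{-1}$, the function $\mathcal I$ is concave on $[0,1]$, and it vanishes at both ends. So $\mathcal I(p)/p$ and $\mathcal I(1-p)/p$ are nonincreasing. For $p\le1/2$, \eqref{tail} gives
\begin{align*}
\frac{p}{\mathcal I(p)}\log\frac1p&\le\int_p^1\frac{dz}{\mathcal I(z)}=1-\Phi^{-1}(p)\le C\ell\Big(\log\frac1p\Big)^{2/3},\\
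\frac{p}{\mathcal I(1-p)}\log\frac3{4p}&\le\int_{1/4}^{1-p}\frac{dz}{\mathcal I(z)}\le1-\Phi^{-1}(1/4)\le C\ell .
\end{align*}
Hence $\mathcal I(p)$ and $\mathcal I(1-p)$ are both at least $c\ell^{-1}p(\log(1/p))^{1/3}$.

An interval of mass $p'\le p$ has an endpoint at which $\Phi\in[p'/2,1-p'/2]$. By concavity of $\mathcal I$, we have $u^2\ge c\ell^{-1}p'(\log(1/p))^{1/3}$ at that endpoint. Sum this over the components of each superlevel set of $f^2$. The coarea formula gives $\int|(f^2)'|\,dm\ge c\ell^{-1}(\log(1/p))^{1/3}\int f^2dm$, and the Cauchy--Schwarz inequality proves the first claim. For the gap, subtract a median from a given function and apply the first claim to the positive and negative parts.
\end{proof}

\begin{proof}[Proof of Proposition \ref{radial}]
(a) We have $\mathcal L(z-r)^2=2+4(z-r)w(z)$. For $z<r$, Lemma \ref{riccati}(ii) gives $(z-r)w(z)\le1$. For $z>r$, the same lemma with $(r+z)/2$ in place of $r$ gives $(z-r)w(z)\le2+2\min\{(z-r)\kappa(r),2\nu\}$. By It\^o's formula, $S=\sup_{t'\le t}\EE_r(X_{t'}-r)^2$ satisfies
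\[
S\le10t+8t\min\{\kappa(r)\sqrt S,\,2\nu\}.
\]
Thus $\sqrt S\le C\rho_t(r)$, and $\PP_r(|X_{t/2}-r|<C\rho_t(r))\ge1/2$ for a larger $C$. The Cauchy--Schwarz inequality gives $\tq(t,r,r)\,v(r,C\rho_t(r))\ge1/4$. The same holds at $s$, and Lemma \ref{convex} proves (a).

(b) We use the Faber--Krahn method of \cite{G94}. Let $f=\tq(t/2,r,\cdot)$ and $g(t)=\tq(t,r,r)=\int f^2dm$, so that $g'=-\int(f')^2dm$. Since $\int f\,dm=1$, the function $(f-g/4)_+$ is positive on a set of mass at most $4/g$, and its squared norm is at least $g/2$. While $g\ge8$, Lemma \ref{FK} therefore gives
\[
g'\le-c\,\ell^{-2}g\,(\log g)^{2/3}.
\]
So $(\log g)^{1/3}$ decreases at rate at least $c\ell^{-2}$ until $g$ reaches $8$. By Lemma \ref{convex} and \eqref{Zcrude},
\[
\log g(T(r))\le C\nu(1-r+\ell)^{3/2}=C\,(T(r)/\ell^2)^3 .
\]
Hence $g(C_1T(r))\le8$ for some $C_1$. For later times, the spectral gap gives $0\le g(t)-1\le7\exp(-c(t-C_1T(r))/\ell^2)$. Since $T(r)\ge\ell^2$, this proves (b) on the diagonal for $K$ large. The general case follows from $T(s)\le T(r)$ and
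\[
|\tq(t,r,s)-1|^2\le(\tq(t,r,r)-1)(\tq(t,s,s)-1).
\]

(c) Now $K$ is fixed. We claim that, for every $r\in(a,1)$,
\begin{equation}\label{Zv}
Z_t(r)\ge c\,v(r,c\rho_t(r))\qquad\text{if }t\le100KT(r).
\end{equation}
Put $\rho=\min\{t\kappa(r),\sqrt{\nu t}\}$ and $\sigma=1-r+\ell$. Since $Z_t(r)\ge e^{-4}v(r,\sqrt t)$, it is enough to prove $Z_t(r)\ge c\,v(r,c\rho)$. Use $\rho\le t\kappa(r)$ if $r\ge1/2$, and $\rho\le\sqrt{\nu t}$ if $r<1/2$. In both cases the bound on $t$ gives
\begin{equation}\label{rho}
\rho\le C\sigma,\qquad\rho^2/t\le C\nu\sigma^{3/2}.
\end{equation}
If $1-r\le200\ell$, then $\rho\le C\sqrt t$ and we are done.

Otherwise $\sigma\le2(1-r)$. Let $\rho'=c'\rho$, with $c'$ so small that $2\rho'\le\min\{\rho,(1-r)/2\}$. By \eqref{rho}, $\rho(r+\rho)/t\le r\kappa(r)+\rho^2/t\le C\nu\sqrt{1-r}$. So Lemma \ref{riccati}(iii) gives
\[
w\ge\frac{\nu\sqrt{1-r}}{3(r+\rho)}\ge\frac{\rho}{C_2t}\qquad\text{on }(a,r+2\rho'),
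\]
with $C_2$ independent of $c'$. Translation by $\rho'$ yields
\[
Z_t(r)\ge e^{-16(\rho')^2/t}\,v(r,2\rho')\ge\exp\Big(\frac{2\rho\rho'}{C_2t}-\frac{16(\rho')^2}t\Big)v(r,\rho').
\]
The exponent is nonnegative if $c'\le1/(8C_2)$. This proves \eqref{Zv}.

Let $r\le s$ and $t\le KT(r)$. If $T(r)\le100T(s)$, then \eqref{Zv} applies at both points and Lemma \ref{convex} gives (c). Otherwise $s-r\ge9999(1-s+\ell)$, so \eqref{Zcrude} gives $Z_t(s)\ge\frac12e^{-(r-s)^2/(10t)}$. Since $v\le1$, Lemma \ref{convex} and \eqref{Zv} at $r$ again give (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Insert Propositions \ref{angular} and \ref{radial} into \eqref{skew}. For $t\le KT(r)$ this gives \eqref{B1}, because $G^*\le G+(r-s)^2/t$. For $t\ge KT(r)$ we have $(r-s)^2/t\le\nu$, so $G^*\le2G$. This gives \eqref{B2}.
\end{proof}

\subsection{Eigenfunction perturbation: the optimal scale}\label{pert}

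\begin{proof}[Proof of Theorem \ref{D}]
Constants in this proof depend only on $n$. Let $S\subseteq\Sph$ be an open cap of radius $\mu^{-1/4}$, and put
\[
\Gamma=(0,\infty)\times S,\qquad\Omega=A\cup(B\cap\Gamma).
\]
The test function $\varphi_B(r)\varphi_S(\theta)$ shows that $\lambda(\Omega)\le\lambda(B)+4\lambda(S)\le\lambda(B)+C\sqrt\mu$. Applying the radial Rayleigh inequality on each ray from the origin gives
\[
\lambda(\Omega)\ge\int|\partial_r\varphi_\Omega|^2dx\ge\lambda(B)+(\lambda(A)-\lambda(B))\,m_\Omega(\Omega\setminus\Gamma).
\]
The radial potential $(n-1)(n-3)/(4r^2)$ is bounded for $r\ge1/2$. So for large $\mu$,
\[
\lambda(A)-\lambda(B)\ge\frac{\pi^2}{\varepsilon^2}-\frac{\pi^2}{(\varepsilon+2\beta)^2}-C\ge c\mu .
\]
Therefore $m_\Omega(\Omega\setminus\Gamma)\le C\mu^{-1/2}\le1/2$. On the other hand, $\varphi_A$ and $\varphi_B$ are radial, so $m_A(A\setminus\Gamma)\ge1/2$ and $m_B(B\cap\Gamma)\le C\mu^{-(n-1)/4}$. Comparing masses outside $\Gamma$ gives the first inequality of the theorem. Comparing them inside $\Gamma$ gives the second.
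\end{proof}

\section{Appendix}

\subsection{Small angles and volume doubling}

\begin{proof}[Proof of Theorem \ref{C}]
Put $\nu=\sqrt{\lambda(\Sigma)+(n-2)^2/4}$, and write $|x|$ for the distance to $o$. Since $D(\Omega)\ge2^n$, we may assume $\nu>0$. We may also assume $D(\Omega)<\infty$. Then $(\Omega,d_\Omega)$ is bounded, and iterating (VD) gives a constant $c>0$, depending on $\Omega$, such that
\begin{equation}\label{growth}
V_\Omega(x,\rho)\ge c\,\rho^{\log_2D(\Omega)}\qquad\text{for }x\in\Omega,\ \rho\le1 .
\end{equation}

Separation of variables gives the Hardy inequality $\int|\nabla\psi|^2\ge\nu^2\int\psi^2/|x|^2$ for $\psi$ compactly supported in the Euclidean cone over $\Sigma$. Fix $0<\alpha<\nu'<\nu$. For $\rho_1<\rho_0$ small, the same inequality holds in the Riemannian metric, with $\nu'$ in place of $\nu$, for all $\psi\in W_0^{1,2}(\Omega'\cap B(o,\rho_1))$. We also require $\alpha^2+\lambda(\Omega)\rho_1^2<(\nu')^2$.

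Let $\chi\in C_c^\infty(B(o,\rho_1))$ equal $1$ near $o$. For small $\epsilon>0$, put $f=\chi\,\mathbf 1_{\Omega'}\,(|x|\vee\epsilon)^{-\alpha}$. Then $f\in\mathcal F_\Omega$, and $\psi=f\varphi_\Omega$ is admissible in the Hardy inequality. By \eqref{gs},
\[
(\nu')^2\int\frac{f^2}{|x|^2}dm_\Omega\le\int\big(|\nabla f|^2+\lambda(\Omega)f^2\big)dm_\Omega\le\big(\alpha^2+\lambda(\Omega)\rho_1^2\big)\int\frac{f^2}{|x|^2}dm_\Omega+C,
\]
with $C$ independent of $\epsilon$. Absorbing the integral on the right and letting $\epsilon\to0$ shows that $\int_{\Omega'}|x|^{-2\alpha-2}dm_\Omega<\infty$.

If $x\in\Omega'$ is close to $o$, then $B_\Omega(x,|x|)\subseteq\Omega'\cap B(o,2|x|)$. Hence $V_\Omega(x,|x|)\le C|x|^{2\alpha+2}$. Letting $x\to o$ in \eqref{growth} gives $\log_2D(\Omega)\ge2\alpha+2$. Finally, let $\alpha\to\nu$.
\end{proof}

\end{document}
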